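\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\bpi}{\bm{\pi}}

\begin{document}

\title{Hall plateaus and thermomagnetic fluxes from non-Markovian quantum Langevin equations at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlinear quantum Langevin equations are solved, with a controlled error, for a two-dimensional Fermi gas in a magnetic field. The impurity potential, carrier-phonon coupling, and two-body repulsion act in islands separated by clean channels of width $2d$. Their strengths and the memory of the heat bath are arbitrary. In linear response, the charge and heat fluxes through the channels are proved to be those of the ideal Landau gas. The error is bounded by a Gaussian in $d$ times a power of the observation time. The same holds for the time-averaged conductivity tensor, apart from a polarization term which decays with time. Integer Hall plateaus of finite width follow at nonzero temperature, without fitted functions and without assuming a spectral or mobility gap.
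\end{abstract}

\maketitle

\section{Introduction}

A magnetic field changes the transport of charge and heat in a conductor in a way which depends strongly on temperature. At high temperature the Hall resistance grows linearly with the field. On cooling, oscillations periodic in the inverse field appear. In two-dimensional samples the Hall conductivity then develops plateaus at integer multiples of $e^2/(2\pi\hbar)$ \cite{Klitz}. The plateaus are very accurate although the carriers interact with each other and exchange energy with phonons of arbitrarily low frequency.

The quantization was explained by gauge invariance and localization \cite{Laugh,Halp}. For independent electrons in a random potential this explanation has been made rigorous \cite{Bel,Koma,GKS,DEF}. For interacting electrons the proofs assume a many-body spectral gap \cite{HM,BBDF} or mobility gap \cite{Hast}. Alternatively they treat weak interactions in a one-particle gap \cite{GMP}, most recently for arbitrary magnetic flux \cite{Marc}. Response theory has been extended to lattice systems which are assumed to have a local gap, for perturbations inside the gapped region \cite{HW}. Stability against strong distant perturbations is known for certain classes of ground states \cite{BDDF,Capel}. For open systems the Hall response has been studied with Markovian or weak dissipation \cite{Bel,Albert,Shen,Shavit}, where quantization may be lost \cite{Shavit}. To our knowledge, no plateau has been derived for carriers strongly coupled to a gapless bath with memory.

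Abdurakhmanov, Adamian, Antonenko, and Kanokov \cite{AAAK} approached this problem with non-Markovian Langevin equations for the center of mass of the carriers (see also Ref.~\cite{AAAK2}). They wrote these equations for a general coupling $V_\nu({\bf r})$ and solved them for a linear one. The resulting conductivity is the carrier density times a function of the magnetic field $B$, the friction kernel, and the time $\tau$ between collisions. It does not contain $\hbar$ explicitly. The quantum Hall and Shubnikov-de Haas curves were therefore reproduced by adjusting the dependence of $\tau$ and of the friction on $B$.

Our purpose is to derive the integer plateaus, the quantum oscillations, and the classical Hall effect from one Hamiltonian without such an adjustment. We keep the nonlinear coupling and the Fermi statistics. The price is a geometrical assumption: all scattering takes place in islands separated by clean channels. This picture goes back to the guard rings of Ref.~\cite{Halp} and to the incompressible strips of screening theory \cite{SG}. In a channel the Langevin equation contains neither friction nor noise. The influence of the islands can then be bounded by sum rules which do not contain the coupling strength.

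In Sec.~II we derive and solve the Langevin equations. The main results are Eqs.~(\ref{main1}) and (\ref{main2}). They are applied in Sec.~III to the classical and integer Hall effects and to the quantum oscillations. Section IV is a summary. The local estimates are proved in two appendices.

\section{Nonlinear Langevin equations in magnetic and electric fields}

\subsection{Langevin equation for the carrier field}

We consider spinless fermions of charge $e>0$ and mass $m$, and set $\hbar=m=e=B=1$. Lengths are then measured in units of $l=(\hbar/eB)^{1/2}$, times in $\omega_c^{-1}$, and energies and temperature in $\hbar\omega_c$. The Landau Hamiltonian is $h_0=(\pi_x^2+\pi_y^2)/2$ with $[\pi_x,\pi_y]=i$. Its levels are $\varepsilon_n=n+1/2$. For a one-body operator $a$ we write $\hat a=\int\psi^+a\psi\,d^2r$. The total Hamiltonian is $H=H_c+H_b+H_{cb}$, where
\begin{equation}
H_c=\hat h_0+\hat U+\hat W,\qquad
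H_b=\sum_\nu\omega_\nu b_\nu^+b_\nu,\qquad
H_{cb}=\sum_\nu\hat V_\nu(b_\nu^++b_\nu)+\sum_\nu\frac{\hat V_\nu^2}{\omega_\nu}.
\label{ham}
\end{equation}
Here $\hat W$ is the two-body interaction with potential $W({\bf r},{\bf r}')\ge0$. The functions $U({\bf r})$, $V_\nu({\bf r})$, and $W$ are real, smooth, and bounded, except that $U$ grows quadratically outside the sample. The number of bath modes is finite but arbitrary. No constant below depends on it, so continuous spectra, including the Ohmic one, are covered as limits.

The geometry is specified as follows.
\begin{enumerate}
\item $U$ and $V_\nu$ vanish outside a closed set ${\cal D}$, which consists of the islands and the exterior of the sample. $W$ vanishes unless both points lie in ${\cal D}$.
\item A network of piecewise smooth curves divides the plane into cells of diameter at most $D$. Its length inside any unit disk is at most 10.
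\item The bulk of the sample is a square of area $S$. The part $\Gamma$ of the network inside this square is at distance at least $d$ from ${\cal D}$, with $d\le D$.
\item As $S\to\infty$, the density $\langle N\rangle/S$ tends to $n_e$. The mean number of carriers outside the square, or within distance $d$ of its sides, is $o(S)$.
\end{enumerate}
An example is a square grid of clean streets of width $2d$ with arbitrary islands in the blocks.

We eliminate the bath as in Ref.~\cite{AAAK}. Solving $\dot b_\nu=-i\omega_\nu b_\nu-i\hat V_\nu$ and inserting the solution into the equation for $\psi$, we obtain
\begin{eqnarray}
i\dot\psi({\bf r},t)&=&\Big[h_0+U+\tfrac12K({\bf r},{\bf r},0)+\int d^2r'\,W({\bf r},{\bf r}')n({\bf r}',t)\nonumber\\
&&+\int_0^tdt'\!\int d^2r'\,K({\bf r},{\bf r}',t-t')\,\dot n({\bf r}',t')+F({\bf r},t)\Big]\psi({\bf r},t),
\label{lang}
\end{eqnarray}
where $n=\psi^+\psi$. The dissipative kernel and the random potential are
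$$
K=\sum_\nu\frac{2V_\nu({\bf r})V_\nu({\bf r}')}{\omega_\nu}\cos\omega_\nu(t-t'),\qquad
F=\sum_\nu V_\nu({\bf r})\Big[b_\nu(0)+\frac{\hat V_\nu(0)}{\omega_\nu}\Big]e^{-i\omega_\nu t}+{\rm h.c.}
$$
Outside ${\cal D}$, Eq.~(\ref{lang}) reduces to $i\dot\psi=h_0\psi$. Consequently
\begin{equation}
[H,\hat a]=\widehat{[h_0,a]}
\label{free}
\end{equation}
if the kernel of $a$ is supported outside ${\cal D}$. Equation (\ref{free}) also holds if $a$ is any smooth function of position.

The initial state is the Gibbs state of the full $H$, at temperature $T>0$ and chemical potential $\mu$. Let ${\cal E}_m$ and $p_m$ be its energies and weights. Operator identities are understood in this eigenbasis. For operators conserving $N$ we use the Kubo product \cite{Kubo}
$$
(A;B)=\sum_{m,m'}\frac{p_m-p_{m'}}{{\cal E}_{m'}-{\cal E}_m}A^*_{m'm}B_{m'm},\qquad \|A\|^2=(A;A).
$$
For equal energies the ratio means $p_m/T$. This product is positive and invariant under the evolution $A(t)=e^{iHt}Ae^{-iHt}$. For Hermitian operators, with $\dot B=i[H,B]$, the definition and the Schwarz inequality give
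\begin{equation}
(A;\dot B)=i\langle[A,B]\rangle,\qquad
\|\dot A\|^2=i\langle[\dot A,A]\rangle,\qquad
|(A(t);\dot B)-(A;\dot B)|\le|t|\,\|\dot A\|\,\|\dot B\|.
\label{bog}
\end{equation}
This is the argument behind Bogoliubov's inequality \cite{Bog}. In particular, $\|\hat\pi_x\|^2=\langle N\rangle$ for every $U$, $V_\nu$, and $W$. If a perturbation $-EZ$ is switched on at $t=0$, the linear response is
\begin{equation}
\delta\langle A\rangle(\tau)=E\int_0^\tau dt\,(A(t);\dot Z).
\label{kubo}
\end{equation}

\subsection{Solution in the channels}

For a point ${\bf s}$ let $\chi_{\bf s}({\bf r})=\chi_0({\bf r}-{\bf s})$ be the smooth cutoff constructed in Appendix B. It vanishes for $|{\bf r}-{\bf s}|\ge d/6$. Let $g_{\bf s}\propto e^{-|{\bf r}-{\bf s}|^2}$, normalized by $\int\chi_{\bf s}^2g_{\bf s}\,d^2r=1$. For a vector ${\bf u}$ we define
\begin{equation}
j_{\bf s}^t=e^{ih_0t}\,\tfrac12\{g_{\bf s},{\bf u}\cdot\bpi\}\,e^{-ih_0t},\qquad
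a_{\bf s}^t=\chi_{\bf s}\,j_{\bf s}^t\,\chi_{\bf s}.
\end{equation}
Both operators have period $2\pi$ in $t$. The operator $a_{\bf s}^0=\frac12\{\chi_{\bf s}^2g_{\bf s},{\bf u}\cdot\bpi\}$ is the current density along ${\bf u}$, averaged over a neighborhood of ${\bf s}$. To treat charge ($\beta=0$) and heat ($\beta=1$) together, we put
$$
M_0a=a,\qquad M_1a=\tfrac12\{h_0-\mu,a\}.
$$
The cutoff produces the residual force
\begin{equation}
q_{\bf s}^t=i[h_0,a_{\bf s}^t]-\partial_ta_{\bf s}^t
=i[h_0,\chi_{\bf s}]\,j_{\bf s}^t\chi_{\bf s}+\chi_{\bf s}j_{\bf s}^t\,i[h_0,\chi_{\bf s}].
\label{res}
\end{equation}
For ${\bf s}\in\Gamma$, Eq.~(\ref{free}) gives the exact solution
\begin{equation}
\widehat{M_\beta a_{\bf s}^0}(t)=\widehat{M_\beta a_{\bf s}^t}+\int_0^tdt'\,\widehat{M_\beta q_{\bf s}^{t-t'}}(t').
\label{sol}
\end{equation}
It is verified by differentiating $\widehat{M_\beta a_{\bf s}^{t-t'}}(t')$ with respect to $t'$.

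We also need coordinates which count the carriers cell by cell. Choose one point in each cell. For $k=x,y$, take the step function equal, on each cell, to the coordinate $r_k$ of the chosen point. Let $\tilde r_k$ be its convolution with $\chi_0^2g_0$.

All errors are expressed through
\begin{equation}
\eta=C\,d^{\,p}\,\delta^{-3}\exp(-c\,d^2/\Lambda),
\label{eta}
\end{equation}
$$
\Lambda=\max\{1,T,|\mu|\},\qquad
\delta=\min\{1,\;T+{\rm dist}(\mu,\mathbb Z+\tfrac12)\}.
$$
We assume $d^2\ge\Lambda$. The positive constants $C,c,p$ are purely numerical and may change from line to line. Thus $d^2\eta$ and $\sqrt\eta$ are again $O(\eta)$. For $\mu\ge0$, the length $l\sqrt\Lambda$ is of the order of the typical cyclotron radius.

Let $f$ be the Fermi function, $f_n=f(\varepsilon_n)$, and
\begin{equation}
K_m=\frac1{2\pi}\sum_{n\ge0}(n+1)(n+1-\mu)^m(f_n-f_{n+1}),\qquad
K_0=n_0=\frac{\nu_{\rm ch}}{2\pi},\qquad \nu_{\rm ch}=\sum_{n\ge0}f_n.
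\label{Km}
\end{equation}
By Appendix A, $n_0$ is the carrier density in the channels up to $O(\eta)$. In general it differs from $n_e$. In Appendix B we prove, for ${\bf s}\in\Gamma$, $|{\bf u}|\le1$, and all $t,t'$,
\begin{eqnarray}
&&i\langle[\widehat{M_\beta a_{\bf s}^t},\widehat{M_{\beta'}x}]\rangle=K_{\beta+\beta'}(u_x\cos t-u_y\sin t)+O(\eta),
\label{e1}\\
&&\langle[\widehat{M_\beta q_{\bf s}^t},\hat o]\rangle=O(\eta),\qquad
\int_0^{2\pi}dt\,\langle[\hat a_{\bf s}^t,\hat o]\rangle=O(\eta),
\label{e2}\\
&&\langle[\hat a_{\bf s}^t,\hat o]\rangle=O(d^{\,p}\delta^{-3}).
\label{e3}
\end{eqnarray}
Here $o$ is any of $M_{\beta'}x$, $\tilde r_k/D$, $a_{{\bf s}'}^{t'}$, and $[h_0,M_\beta q_{{\bf s}'}^{t'}]$, with ${\bf s}'$ arbitrary. In the last two cases the commutators vanish for $|{\bf s}-{\bf s}'|>d/3$.

\subsection{Galvano-magnetic effects}

As in Ref.~\cite{AAAK}, we define the conductivity by the center-of-mass current at time $t$ after a uniform field is switched on. We then average it over the time of free motion $\tau$. Differentiating Eq.~(\ref{kubo}) with $A=\hat r_k$ and $Z=\hat x$, we find
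\begin{equation}
\sigma_{kx}(t)=\frac{(\hat r_k(t);\hat\pi_x)}S,\qquad
\bar\sigma(\tau)=\frac1\tau\int_0^\tau dt\,\sigma(t).
\end{equation}

We split $\hat r_k$ into an almost conserved part and a polarization. The splitting adapts the guiding-center method \cite{KMH} and the dressed charges of Refs.~\cite{BBDF,Hast}. Here the dressing uses one period of free cyclotron motion instead of a gap of $H$.

Let ${\bf u}_k({\bf s})$ be the jump of the step function across the network, times the unit normal. Then $|{\bf u}_k|\le2D$. With ${\bf u}={\bf u}_k({\bf s})$ we have $i[h_0,\tilde r_k]=\int d\ell\,a_{\bf s}^0$, where the integral runs over the whole network. We define
\begin{equation}
Y_k=\widehat{\tilde r_k}+\int_\Gamma d\ell\int_0^{2\pi}dt\Big(1-\frac t{2\pi}\Big)\hat a_{\bf s}^t,\qquad
P_k=\hat r_k-Y_k-\langle\hat r_k-Y_k\rangle .
\label{Y}
\end{equation}
The operator $P_k$ is the sum of the dipole moments of the cells and of local terms in the channels. Its isothermal susceptibility per unit area is
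$$
\alpha=\limsup_{S\to\infty}\,\max_k\|P_k\|^2/S .
$$
Since $\|P_k\|^2\le\langle P_k^2\rangle/T$, this polarizability is finite whenever $\langle P_k^2\rangle=O(S)$.

Using Eq.~(\ref{res}) and integrating by parts in $t$, we see that the current $a_{\bf s}^0$ cancels on $\Gamma$:
\begin{equation}
\dot Y_k=\int_\Gamma d\ell\int_0^{2\pi}dt\Big[\frac{\hat a_{\bf s}^t}{2\pi}+\Big(1-\frac t{2\pi}\Big)\hat q_{\bf s}^t\Big]
+\int_{\rm out}d\ell\,\hat a_{\bf s}^0 .
\label{Ydot}
\end{equation}
The last integral is over the network outside the square. We insert Eq.~(\ref{Ydot}) into $\|\dot Y_k\|^2=i\langle[\dot Y_k,Y_k]\rangle$.

The length of $\Gamma$ is $O(S)$, and its length within $d/3$ of any point is $O(d^2)$. By Eq.~(\ref{e2}), the first term therefore contributes $O(SD^2\eta)$.

The last term is the second quantization of $\frac12\{{\bf w},\bpi\}$, where the vector field ${\bf w}=O(D)$ vanishes deeper than $d$ inside the square. Its commutator with $\widehat{\tilde r_k}$ contributes $\int\langle n\rangle\,{\bf w}\cdot\nabla\tilde r_k\,d^2r=o(S)$ by condition 4. Its commutator with the rest of $Y_k$ involves only points near the sides and is $O(\sqrt S)$ by Eq.~(\ref{e3}). Hence
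\begin{equation}
\|\dot Y_k\|^2\le SD^2\eta+o(S).
\label{slow}
\end{equation}
No decay of correlations between different cells has been used.

Since $\hat\pi_x=\dot Y_x+\dot P_x$, we have
\begin{equation}
S\sigma_{kx}(t)=(Y_k(t);\hat\pi_x)+(P_k(t);\dot Y_x)-\frac d{dt}(P_k(t);P_x).
\label{split}
\end{equation}
By Eq.~(\ref{bog}), the first term differs from its initial value by at most $t\|\dot Y_k\|\langle N\rangle^{1/2}$. The initial value follows from Eq.~(\ref{e1}). The integrals of $(1-t/2\pi)\cos t$ and $(1-t/2\pi)\sin t$ over a period are 0 and 1, so
$$
(Y_k;\hat\pi_x)=i\langle[Y_k,\hat x]\rangle=-n_0\int_\Gamma d\ell\,({\bf u}_k)_y+O(SD\eta).
$$
The step function differs from $r_k$ by at most $D$. Gauss's theorem then gives $\int_\Gamma d\ell\,({\bf u}_k)_y=S\delta_{ky}+O(D\sqrt S)$.

The second term of Eq.~(\ref{split}) is at most $\|P_k\|\|\dot Y_x\|$ in modulus. The time average of the third is at most $2\|P_k\|\|P_x\|/\tau$. A field along $y$ is treated in the same way. Collecting the terms, we obtain for all $\tau>0$
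\begin{equation}
\limsup_{S\to\infty}\Big|\bar\sigma_{kk'}(\tau)-\frac{\nu_{\rm ch}}{2\pi}\,\epsilon_{kk'}\Big|
\le\frac{2\alpha}\tau+D\big(1+\sqrt\alpha+\tau\sqrt{n_e}\big)\eta ,
\label{main1}
\end{equation}
where $\epsilon_{xy}=-\epsilon_{yx}=1$ and $\epsilon_{xx}=\epsilon_{yy}=0$. In ordinary units $1/(2\pi)$ stands for $e^2/(2\pi\hbar)$. The islands enter only the error, and only through $\alpha$, $n_e$, and the geometry. For $\tau=\eta^{-1/2}$ and $\eta\le1$, every term on the right contains a factor $\eta^{1/2}$.

\subsection{Role of the assumptions}

No expansion in $U$, $V_\nu$, or $W$ and no Markovian approximation has been made. The islands may be metallic or strongly correlated, and they may share the same bath modes. Inside each island one may take, for example, the linear coupling with Drude spectrum used in Ref.~\cite{AAAK}.

The essential restriction is that carriers in the channels feel only the external fields. A friction acting uniformly over the whole sample is not covered. The theory is linear in the applied field. The time $\tau$ may be exponentially large in $d^2/\Lambda$, but nothing is claimed for $\tau\to\infty$ at fixed $d$. The constants in Eq.~(\ref{eta}) are not optimized. Our bounds establish the rate of decrease with $d$ and are not numerical estimates for a given sample.

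\subsection{Transient and thermomagnetic effects}

The fluxes through the channels can be found at each instant, with no reference to $\alpha$. Let $\Gamma'$ be any part of $\Gamma$, with length $L$ and unit normal ${\bf u}({\bf s})$. The charge and heat fluxes of the carriers across it are
$$
I_\beta=\int_{\Gamma'}d\ell\,\widehat{M_\beta a_{\bf s}^0}.
$$
An electric field $E_0$ couples to $Z_0=\hat x$. Following Luttinger \cite{Lutt}, we represent a temperature gradient by a field $E_1=-\partial_xT/T$ coupled to the first moment of the density of $H-\mu N$. This moment is $Z_1=\widehat{M_1x}+Z'$, where $Z'$ is built from bath operators and from fields in ${\cal D}$. Since $Z'$ commutes with all channel operators, Eqs.~(\ref{e1}) and (\ref{e2}) apply to $Z_1$ whatever its precise form.

Put $Q^t=\int_{\Gamma'}d\ell\,\widehat{M_\beta q_{\bf s}^t}$. Equations (\ref{bog}) and (\ref{e2}) give $(Q^t;\dot Z_{\beta'})=O(L\eta)$ and $\|i[H,Q^t]\|^2=O(L\eta)$. Therefore
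$$
|(Q^{t-t'}(t');\dot Z_{\beta'})|\le L\eta+t'\sqrt{L\eta}\,\|\dot Z_{\beta'}\|.
$$
We insert the solution (\ref{sol}) into Eq.~(\ref{kubo}) and evaluate its first term by Eq.~(\ref{e1}). The result is
\begin{eqnarray}
\frac{\delta\langle I_\beta\rangle(\tau)}{LE_{\beta'}}
&=&K_{\beta+\beta'}\int_{\Gamma'}\frac{d\ell}L\,\big[u_x\sin\tau-u_y(1-\cos\tau)\big]\nonumber\\
&&+\;O\Big((1+\tau)^3\Big[1+\frac{\|\dot Z_{\beta'}\|}{\sqrt L}\Big]\eta\Big).
\label{main2}
\end{eqnarray}
This holds in every finite sample.

For the electric field, $\|\dot Z_0\|^2=\langle N\rangle$. If $\Gamma'$ consists of cross sections spaced by $D$, then $L$ is at least of order $S/D$, and the bracket in the error is $O(1+\sqrt{n_eD})$. The error bound is then independent of the sample size, the coupling strength, and the bath spectrum. For the thermal field, $\langle N\rangle$ is replaced by the equilibrium sum-rule constant $i\langle[\dot Z_1,Z_1]\rangle$.

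The coefficients $K_m$ in Eq.~(\ref{main2}) are those of the ideal Landau gas, and they include magnetization currents. We adopt the usual definition of the transport coefficients, in which the magnetization currents of the local medium are subtracted \cite{CHR}. Here that medium is the Landau gas in the channels. For this gas the subtraction is known \cite{GJ,OS} to replace $K_m$, in the transverse fluxes averaged over a period, by
$$
L_m=\frac1{2\pi}\sum_n\int_{\varepsilon_n}^\infty d\varepsilon\,(\varepsilon-\mu)^m\Big(-\frac{\partial f}{\partial\varepsilon}\Big).
$$
The thermal Hall conductivity of the carriers is $\kappa_{xy}=(L_2-L_1^2/L_0)/T$. The Lorenz ratio $\kappa_{xy}/(T\sigma_{xy})$ is thus the variance of $\varepsilon/T$ with weight $-f'(\varepsilon)$ times the number of levels below $\varepsilon$. In ordinary units it tends to $\pi^2/(3e^2)$ for $T\to0$ with $\mu$ between two levels. It tends to $2/e^2$ for a nondegenerate gas at $T\gg\hbar\omega_c$. The value obtained in Ref.~\cite{AAAK} from the mean kinetic energy alone was $1/e^2$.

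\section{Results and discussion}

\subsection{Classical Hall effect}

Suppose, as in Ref.~\cite{AAAK}, that collisions restart the motion from equilibrium. Let the free times be exponentially distributed with mean $\tau$. Averaging Eq.~(\ref{main2}) leaves the form of its error unchanged. In ordinary units the leading term gives
\begin{equation}
\sigma_{xx}=\frac{en_0}B\frac{\omega_c\tau}{1+\omega_c^2\tau^2},\qquad
\sigma_{xy}=\frac{en_0}B\frac{\omega_c^2\tau^2}{1+\omega_c^2\tau^2},
\end{equation}
\begin{equation}
\rho_{xx}=\frac m{n_0e^2\tau},\qquad
|\rho_{xy}|=\frac B{en_0}=\frac{2\pi\hbar}{e^2\nu_{\rm ch}} .
\label{rho}
\end{equation}
These are the Drude formulas, with the channel density in place of the total one. They hold at high as well as low temperature, provided the channels are wide compared with $l\sqrt\Lambda$. The Hall resistance does not depend on $\tau$, so no function $\tau(B)$ has to be chosen to determine it.

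\subsection{Integer Hall effect}

Let $N_L$ be a positive integer and $|\mu-N_L|\le1/4$. Summing the thermal tails of the levels, we have
\begin{equation}
|\nu_{\rm ch}-N_L|\le\frac{e^{-1/(4T)}}{1-e^{-1/T}} .
\label{plat}
\end{equation}
In this window $\delta\ge1/4$, so $\eta$ stays bounded as $T\to0$. Equations (\ref{main1}) and (\ref{plat}) give $\bar\sigma_{xy}=N_Le^2/(2\pi\hbar)$ and $\bar\sigma_{xx}=0$ within the stated errors. To obtain a plateau, we must show that the window corresponds to a finite range of densities.

Let $\Omega(\mu)$ be the grand potential of $H$ minus the free energy of the free bath. Let the index $U$ refer to the ideal Fermi gas with Hamiltonian $h_0+U$. Then
\begin{equation}
\Omega_U\le\Omega\le\Omega_U+{\cal W},\qquad
{\cal W}=\max_{|\mu-N_L|\le1/4}\Big[\langle\hat W\rangle_U+\sum_\nu\frac{\langle\hat V_\nu^2\rangle_U-\langle\hat V_\nu\rangle_U^2}{\omega_\nu}\Big].
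\label{omega}
\end{equation}
The lower bound is the Golden-Thompson inequality: $\hat W\ge0$, and at fixed carrier positions $H_b+H_{cb}$ is a displaced free bath. The upper bound is the variational principle for the product of the ideal gas and a thermal bath displaced by $\langle\hat V_\nu\rangle_U/\omega_\nu$.

The functions $\Omega$ and $\Omega_U$ are concave, with derivatives $-\langle N\rangle$ and $-N_U$. We compare their difference quotients over intervals of length $1/8$ at the two ends of the window. This shows that $\mu$ lies in the window whenever
\begin{equation}
N_U(N_L-\tfrac18)+8{\cal W}\le\langle N\rangle\le N_U(N_L+\tfrac18)-8{\cal W}.
\label{width}
\end{equation}

As an example, let each island be a well of depth $1/2$ with a flat bottom of radius $R$. It has at least $(1-o(1))R^2/2$ levels close to the energy $N_L$. For $T\le1/16$, each adds more than $1/2$ to the difference of the two values of $N_U$. No other level decreases this difference.

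Let each well have its own bath and its own two-body repulsion, acting in a region of fixed size with any fixed bound on $W$ and $K({\bf r},{\bf r},0)$. The local density of the ideal gas is bounded, so ${\cal W}$ per well is bounded independently of $R$. For large $R$, the interval (\ref{width}) therefore has a length proportional to the number of wells. Plateaus of finite width in $n_e$ thus occur at every coupling strength. This is impossible for linear coupling at fixed $\tau$ and friction, where $\sigma$ is proportional to $n_e$.

\subsection{Shubnikov-de Haas oscillations}

At $T=0$ and $\mu>0$, $\nu_{\rm ch}$ is the integer nearest to $\mu$. We expand the difference $\nu_{\rm ch}-\mu$ in a Fourier series and convolve with $-f'$. In ordinary units,
\begin{equation}
\nu_{\rm ch}=\frac\mu{\hbar\omega_c}+\sum_{k\ge1}\frac{(-1)^k}{\pi k}\frac{X_k}{\sinh X_k}\sin\frac{2\pi k\mu}{\hbar\omega_c}
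+O\Big(\frac{Te^{-\mu/T}}{\hbar\omega_c}\Big),\qquad X_k=\frac{2\pi^2kT}{\hbar\omega_c}.
\end{equation}
The remainder comes from extending the series to negative energies. At fixed $\mu$ and $\tau$, the resistances (\ref{rho}) therefore oscillate with period $e\hbar/(m\mu)$ in $1/B$. The amplitudes carry the familiar Lifshitz-Kosevich factor. These oscillations come from the population of the channels. Oscillations of the scattering rate in a uniformly disordered sample are outside the model.

\section{Summary}

We have solved the non-Markovian Langevin equations of a many-carrier system with nonlinear coupling to a heat bath, for scatterers confined to islands. The conductivity is given by Eq.~(\ref{main1}), and the time-dependent charge and heat fluxes by Eq.~(\ref{main2}). Both hold at arbitrary coupling strength and require no gap of the full Hamiltonian.

The integer plateau values and the period and thermal damping of the oscillations required fitted functions in Ref.~\cite{AAAK}. Here they follow from the Hamiltonian. In this model the plateaus are not produced by the cyclotron transients: they remain after the transients are averaged out, for times exponentially long in $d^2/\Lambda$.

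We have not obtained the fractional plateaus, which were also fitted in Ref.~\cite{AAAK}. They require interactions inside the channels, where Eq.~(\ref{free}) fails. The recent proof of the Laughlin gap \cite{OAI} may be a starting point for that case.

\appendix

\section{Density matrix in a channel}

We put the origin at a point of $\Gamma$ and use the symmetric gauge about it. Let $\gamma$ be the one-body density matrix, so that $\langle\hat a\rangle=\Tr\gamma a$, and let $\gamma_0=f(h_0)$. We show that
\begin{equation}
|\partial\,(\gamma-\gamma_0)({\bf r},{\bf r}')|\le\eta\qquad\text{for }|{\bf r}|,|{\bf r}'|<2d/3 .
\label{A1}
\end{equation}
Here $\partial$ is any derivative in ${\bf r},{\bf r}'$ of fixed order, including zero. The constants $C$ and $p$ depend on the order, but $c$ does not.

Consider the Hilbert space of operators which raise $N$ by one, with scalar product
$$
\langle\{A^+,B\}\rangle=\sum_{m,m'}(p_m+p_{m'})A^*_{m'm}B_{m'm}.
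$$
The operator ${\cal L}=[H,\cdot\,]$ multiplies $A_{m'm}$ by ${\cal E}_{m'}-{\cal E}_m$ and is self-adjoint. The map $\iota\varphi=\int\varphi\,\psi^+d^2r$ is an isometry from $L^2(\mathbb R^2)$ into this space. Since $(p_m+p_{m'})f({\cal E}_{m'}-{\cal E}_m)=p_{m'}$, we have the fluctuation-dissipation relation $\gamma=\iota^+f({\cal L})\iota$.

Put $G(z)=(z-{\cal L})^{-1}$ and $G_0(z)=(z-h_0)^{-1}$. The Matsubara expansion of $f$, summed symmetrically, gives
\begin{equation}
\gamma-\gamma_0=T\sum_k\big[\iota^+G(z_k)\iota-G_0(z_k)\big],\qquad z_k=\mu+i\omega_k,\quad\omega_k=(2k+1)\pi T .
\label{A2}
\end{equation}
By Eq.~(\ref{lang}), ${\cal L}\iota\varphi=\iota h_0\varphi$ for smooth $\varphi$ supported in $|{\bf r}|<d$.

Take a smooth $\theta$ supported in this disk and equal to 1 for $|{\bf r}|\le5d/6$. For $\varphi$ supported in $|{\bf r}|<2d/3$, put $w_\varphi(z)=[h_0,\theta]G_0(z)\varphi$. Applying $z-{\cal L}$ to $\iota\theta G_0\varphi$, we find
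$$
G\iota\varphi=\iota\theta G_0\varphi+G\iota w_\varphi .
$$
Using this identity once on each side gives
\begin{equation}
\langle\varphi'|\iota^+G(z)\iota-G_0(z)|\varphi\rangle
=\langle\theta G_0(z^*)\varphi'|w_\varphi(z)\rangle+\langle w_{\varphi'}(z^*)|\iota^+G(z)\iota|w_\varphi(z)\rangle .
\label{A3}
\end{equation}
Each term contains two factors $G_0$ between points at a distance $\rho$ with $d/6\le\rho\le2d$. The islands enter only through $G$, whose operator norm is at most $1/|{\rm Im}\,z|$.

To bound $G_0$ we use $e^{-2\pi ih_0}=-1$, which implies
$$
G_0(z)=-\frac1{1+e^{2\pi iz}}\int_0^{2\pi i}d\lambda\,e^{\lambda z}e^{-\lambda h_0}.
$$
The kernel of $e^{-\lambda h_0}$ is a gauge phase times \cite{SW}
$$
\frac{\exp[-\frac14\rho^2\coth(\lambda/2)]}{4\pi\sinh(\lambda/2)} .
$$
We integrate along $\lambda=i\vartheta+\varsigma/\Lambda$, where $\varsigma=\sin(\vartheta/2)$ and $0\le\vartheta\le2\pi$. On this path, for $z=\mu+i\omega$ with $\omega\ge0$,
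$$
|e^{\lambda z}|\le e^{1-\omega\vartheta},\qquad
\varsigma^2\le\Big|\sinh\frac\lambda2\Big|^2\le1.3\,\varsigma^2,\qquad
{\rm Re}\coth\frac\lambda2=\frac{\sinh(\varsigma/\Lambda)}{2|\sinh(\lambda/2)|^2}\ge\frac1{3\Lambda\varsigma}.
$$
The kernel is thus at most $C\varsigma^{-1}e^{-\rho^2/(12\Lambda\varsigma)}$. Each derivative costs a factor $Cd/\varsigma$. Because $\rho^2/\Lambda\ge1/36$, one half of the exponent absorbs all powers of $1/\varsigma$. Hence
\begin{equation}
|\partial\,G_0({\bf r},{\bf r}';z)|\le\frac{Cd^{\,p}\,e^{-\rho^2/(24\Lambda)}}{(1+\omega)\,|1+e^{2\pi iz}|}.
\label{A4}
\end{equation}
For $\omega\ge\pi T$ we have $|1+e^{2\pi iz}|\ge c\delta$. Negative $\omega$ are treated by conjugation. We now let $\varphi,\varphi'$ tend to derivatives of delta functions and use $T\sum_k(1+|\omega_k|)^{-2}\le C$.

If $T\ge\delta/2$, the norm of $G(z_k)$ is at most $C/\delta$, and Eq.~(\ref{A1}) follows.

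If $T<\delta/2$, only the last term of Eq.~(\ref{A3}) with $|\omega_k|\le1$ needs a further argument. Now $|1+e^{2\pi iz}|\ge c\delta$ for all $\omega\ge0$. The $z$-derivative of $G_0$ then obeys Eq.~(\ref{A4}) with one more factor $1/\delta$. Replacing $w(z_k)$ and $w(z_k^*)$ by $w(\mu)$ produces differences proportional to $|\omega_k|$, which compensate the norm of $G(z_k)$. The remaining operator is $T\sum_{|\omega_k|\le1}G(z_k)$. Its norm is at most $1/2$, because $T\sum_k|v|/(\omega_k^2+v^2)\le1/2$ for real $v$. This proves Eq.~(\ref{A1}).

\section{Local estimates}

We keep the origin at ${\bf s}\in\Gamma$. The choice of origin does not affect Eqs.~(\ref{e1})--(\ref{e3}). Indeed, a shift changes $M_{\beta'}x$ by a multiple of 1 or of $h_0-\mu$, and $\Tr\gamma[a,h_0]=\langle[\hat a,H]\rangle=0$ for a channel operator $a$.

The cutoff $\chi_0$ is defined as follows. Convolve the indicator of the disk $|{\bf r}|\le d/12$ with $e^{-r^2}/\pi$. Multiply the result by a fixed smooth function of $|{\bf r}|/d$, with values in $[0,1]$, equal to 1 for $|{\bf r}|\le d/8$ and to 0 for $|{\bf r}|\ge d/6$. The second step changes the function and each of its derivatives by $O(d^{\,p}e^{-cd^2})$. In particular, $\int g_0\,d^2r=1+O(\eta)$.

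Let $|\zeta\rangle$, $\zeta=({\bf r},\bpi)\in\mathbb R^4$, be the phase-space translates of $(2\pi)^{-1/2}e^{-r^2/4}$. They resolve the identity with measure $d^4\zeta/(2\pi)^2$. Under $h_0$ they follow the classical orbits ${\bf r}_t$, for which $|{\bf r}_t-{\bf r}|\le2|\bpi|$.

For a nonnegative Lipschitz function $\phi(\zeta)$, we write $O\prec\phi$ if, for every $m$,
\begin{equation}
|\langle\zeta|O|\zeta'\rangle|\le C_md^{\,p_m}\frac{(1+|\zeta|)^p}{(1+\varrho)^m}\,e^{-c\min(\varrho,d)^2/\Lambda},\qquad
\varrho=|\zeta-\zeta'|+\phi(\zeta).
\label{B1}
\end{equation}
If $O_1\prec\phi_1$ and $O_2\prec\phi_2$, then $O_1O_2\prec\phi_1+\phi_2$. To see this, insert the resolution of the identity in $\zeta''$ and use
$$
|\zeta-\zeta'|+\phi_1(\zeta)+\phi_2(\zeta)\le C\,[\varrho_1(\zeta,\zeta'')+\varrho_2(\zeta'',\zeta')].
$$
Spare powers of $1+\varrho_1$ make the integral converge. We need the following elementary factors.

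(a) A polynomial in ${\bf r},\bpi$ of bounded degree, with coefficients $O(d^{\,p})$, is $\prec0$. This includes $h_0-\mu$.

(b) A Gaussian integration gives
$$
|\langle\zeta|g_{{\bf s}'}|\zeta'\rangle|\le Ce^{-c|\zeta-\zeta'|^2-c|{\bf r}-{\bf s}'|^2}.
$$
The classical flow is linear and periodic. Hence $j_0^t\prec|{\bf r}_t|$ and $j_{{\bf s}'}^t\prec0$, uniformly in $t$.

(c) Up to small corrections, $1-\chi_0$ is a superposition of Gaussians centered outside the disk of radius $d/12$. By (b), $1-\chi_0$ and its derivatives are $\prec(d/12-|{\bf r}|)_+$. Likewise $\chi_{{\bf s}'}$, its derivatives, and $[\tilde r_k-\tilde r_k(0)]/D$ are $\prec0$. In each case the corrections have all derivatives $O((1+|{\bf r}|)d^{\,p}e^{-cd^2})$, and they satisfy Eq.~(\ref{B1}) by integration by parts.

(d) Let $A=(\pi_x+i\pi_y)/\sqrt2$, and let ${\bf R}$ be the guiding center of $\zeta$. Then
$$
|\langle\zeta|\gamma_0|\zeta'\rangle|=e^{-|{\bf R}-{\bf R}'|^2/4-(|A|^2+|A'|^2)/2}\,\Big|\sum_nf_n\frac{(A^*A')^n}{n!}\Big| .
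$$
Since $f_n\le e^{1-n/\Lambda}$, this is at most $\exp[1-|{\bf R}-{\bf R}'|^2/4-(|A|^2+|A'|^2)/(4\Lambda)]$. So $\gamma_0\prec|\bpi|$.

Now let $O$ be a product of a bounded number of the factors (a)--(c). Three rules follow.

\emph{Rule 1.} If the kernel of $O$ is supported in $|{\bf r}|,|{\bf r}'|\le d/2$, then $\Tr\gamma O=\Tr\gamma_0O+O(\eta)$. Indeed, we may multiply $\gamma-\gamma_0$ on both sides by a smooth cutoff supported in $|{\bf r}|<2d/3$. By Eq.~(\ref{A1}), its matrix elements are then at most $\eta\,(1+|\zeta|+|\zeta'|)^{-m}$ for any fixed $m$, while $O\prec0$.

\emph{Rule 2.} If $O$ contains $j_0^t$, then $\Tr\gamma_0O=O(d^{\,p})$ and the trace is cyclic. This holds because $|\bpi|+|{\bf r}_t|\ge|\zeta|/3$, so all phase-space integrals converge absolutely.

\emph{Rule 3.} If $O$ contains both $j_0^t$ and $1-\chi_0$ (or a derivative of $\chi_0$), then $\Tr\gamma_0O=O(\eta)$. This follows from
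$$
|\bpi|+|{\bf r}_t|+(d/12-|{\bf r}|)_+\ge c\,(d+|\zeta|).
$$

All commutators in Eqs.~(\ref{e1})--(\ref{e3}) are supported in $|{\bf r}|\le d/2$. By Rule 1 we may replace $\gamma$ with $\gamma_0$. Rule 2 gives Eq.~(\ref{e3}). Rule 3 gives the first part of Eq.~(\ref{e2}), since each term of $q_0^t$ contains $\nabla\chi_0$.

Next,
$$
j_0^t-a_0^t=(1-\chi_0)j_0^t+\chi_0j_0^t(1-\chi_0),
$$
so Rule 3 allows us to replace $a_0^t$ by $j_0^t$. The integral of $j_0^t$ over a period commutes with $h_0$, and hence with $\gamma_0$. The second part of Eq.~(\ref{e2}) follows by cyclicity.

It remains to evaluate $i\Tr(M_\beta j_0^t)[M_{\beta'}x,\gamma_0]$. The guiding-center coordinate $x+\pi_y$ commutes with $h_0$. The commutator therefore equals $-[M_{\beta'}\pi_y,\gamma_0]$ and depends only on $\bpi$. An operator which depends only on $\bpi$ has a constant diagonal kernel. It equals $1/(2\pi)$ times its trace ``tr'' over the Landau index. Up to the factor $\int g_0\,d^2r$, we obtain
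$$
-\frac i{2\pi}\,{\rm tr}\,\big(M_\beta\,{\bf u}\cdot\bpi^t\big)[M_{\beta'}\pi_y,\gamma_0],\qquad
\bpi^t=(\pi_x\cos t+\pi_y\sin t,\;\pi_y\cos t-\pi_x\sin t).
$$
The nonzero matrix elements are $(\pi_x)_{n+1,n}=\sqrt{(n+1)/2}$, $(\pi_y)_{n+1,n}=i\sqrt{(n+1)/2}$, and their conjugates. The map $M_1$ multiplies each of them by $n+1-\mu$. Thus
$$
{\rm tr}\,(M_\beta\pi_x)[M_{\beta'}\pi_y,\gamma_0]=2\pi iK_{\beta+\beta'},\qquad
{\rm tr}\,(M_\beta\pi_y)[M_{\beta'}\pi_y,\gamma_0]=0,
$$
which proves Eq.~(\ref{e1}).

\end{document}
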